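\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ch}{{\rm char}\,}

\title{Noether's problem for abelian-by-cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 18pt

\begin{abstract}
For a field $K$ and a finite group $G$, let $K(G)$ be the field of
invariants of the regular representation of $G$. Noether's problem is
to decide whether $K(G)$ is purely transcendental over $K$. We prove
that this is so for every $p$-group $G$ of exponent $p^e$ having an
abelian normal subgroup $H$ with cyclic quotient, provided that
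$\ch K=p$ or $K$ contains a primitive $p^e$-th root of unity. In fact
$K(V)^G$ is rational for every representation $V$. We deduce this from
a theorem on all finite abelian-by-cyclic groups: for faithful $V$,
the action of $G/H$ on $K(V)^H$ can be linearized if and only if
certain explicit cyclotomic ideals are principal. We also show that
the hypothesis on roots of unity cannot be weakened if $K$ contains a
primitive $p$-th root of unity, whereas for odd $p$ it is enough that
$K$ contain $\zeta_{p^e}+\zeta_{p^e}^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

An extension $F$ of a field $K$ is \emph{rational} over $K$ if it is
finitely generated and purely transcendental. It is \emph{stably
rational} if $F(t_1,\dots,t_s)$ is rational over $K$ for some
indeterminates $t_i$. Given a finite-dimensional representation $V$ of
a finite group $G$ over $K$, we write $K(V)$ for the field of
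fractions of the symmetric algebra of $V$. When
$V=\bigoplus_{g\in G}K\cdot x(g)$ is the regular representation, the
fixed field $K(V)^G$ is denoted by $K(G)$, and \emph{Noether's
problem} is the question of its rationality over $K$. See \cite{Sw}
for its history and its role in Galois theory. Throughout, $\zeta_e$ is
a primitive $e$-th root of unity, and the notation $\zeta_e\in K$
includes the assumption that $\ch K\nmid e$. The abelian case is
classical.

\begin{theorem}\label{tFischer}
{\rm (Fischer \cite[Theorem 6.1]{Sw})} If $G$ is abelian of exponent
$e$ and $\zeta_e\in K$, then $K(V)^G$ is rational over $K$ for every
representation $V$.
\end{theorem}

We call $G$ \emph{abelian-by-cyclic} if it has an abelian normal
subgroup $H$ with $G/H$ cyclic. Kang proved the following two theorems
on such groups. The second extends results of Haeuslein \cite{Ha} and
Hajja \cite{Haj}.

\begin{theorem}\label{tKang1}
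{\rm (Kang \cite[Theorem 1.5]{Ka1})} If $G$ is a metacyclic $p$-group
of exponent $p^e$, and $\ch K=p$ or $\zeta_{p^e}\in K$, then $K(G)$ is
rational over $K$.
\end{theorem}

\begin{theorem}\label{tKang2}
{\rm (Kang \cite[Theorem 1.4]{Ka2})} Suppose that $G$ has exponent $e$
and an abelian normal subgroup with cyclic quotient of order $n$. If
$\zeta_e\in K$ and $\Z[\zeta_n]$ has class number one, then $K(V)^G$
is rational over $K$ for every representation $V$.
\end{theorem}

By Masley and Montgomery \cite{MM}, the class number condition forces
$n\le 90$, and $n\le 19$ if $n$ is prime. Michailov replaced it, for
$p$-groups and the regular representation, by conditions on the
structure of $G$.

\begin{theorem}\label{tMich}
{\rm (Michailov \cite[Theorems 1.8 and 1.9]{Mi1}, \cite{Mi2})} Let $G$
be a $p$-group of exponent $p^e$ with an abelian normal subgroup $H$
such that $G/H$ is cyclic, generated by the image of $\alpha\in G$.
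Suppose that $\ch K=p$ or $\zeta_{p^e}\in K$. Then $K(G)$ is rational
over $K$ in each of the following cases:
\begin{enumerate}
\item $[G:H]=p$, the nilpotency class of $G$ is at most $p$, and
$[H(p),\alpha]\subset H(p)$, where
$H(p)=\{h\in H:h^p=1,\ h\notin H^p\}$;
\item $p$ is odd and $|G|\le p^6$;
\item $G$ has nilpotency class $2$.
\end{enumerate}
\end{theorem}

Whether (2) extends to larger orders is left open in \cite{Mi1}. For
every abelian-by-cyclic group, $\mathbb C(G)$ has trivial unramified
Brauer group \cite{Bo} and is even retract rational \cite{Ka3}.
However, retract rationality does not imply stable rationality, even
over $\mathbb C$ \cite{GLX}.

Our first main result removes all the conditions (1)--(3) and applies
to every representation.

\begin{theorem}\label{tA}
Let $G$ be an abelian-by-cyclic $p$-group of exponent $p^e$. Assume
that {\rm (i)} $\ch K=p$, or {\rm (ii)} $\zeta_{p^e}\in K$. Then
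$K(V)^G$ is rational over $K$ for every finite-dimensional
representation $V$ of $G$ over $K$. In particular, $K(G)$ is rational
over $K$.
\end{theorem}

The quotient must be cyclic here. Saltman \cite{Sa} found meta-abelian
$p$-groups with $\mathbb C(G)$ not rational, and for odd $p$ this
already happens for extensions of $C_p\times C_p$ by an abelian group
of order $p^3$ \cite{HKK}.

We obtain Theorem \ref{tA} from a result on arbitrary finite
abelian-by-cyclic groups, which needs some notation. Let
$\pi=\langle\sigma\rangle$ be cyclic of order $n$. We view
$\pi$-modules as $\Z[T]$-modules, with $T$ acting as $\sigma$. Let
$\Phi_d$ be the $d$-th cyclotomic polynomial, and put
\[
\Psi_d=(T^d-1)/\Phi_d,\qquad R_d=\Z[T]/(\Phi_d)=\Z[\omega_d],
\]
where $\omega_d$ is the class of $T$. The \emph{order ideal} of a
finite $R_d$-module is the product of the annihilators of its
composition factors. Now let $H$ be an abelian normal subgroup of $G$
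with $G/H=\pi$. Conjugation makes
$\widehat H=\Hom(H,\mathbb Q/\Z)$ a $\pi$-module. For $d\mid n$ we
define
\begin{equation}\label{eideal}
\fa_d=\text{the order ideal of the $R_d$-module }
\Psi_d\widehat H/(T^d-1)\widehat H .
\end{equation}

A \emph{$\pi$-lattice} is a $\pi$-module $M$ that is free of finite
rank over $\Z$. We write $K(M)$ for the field of fractions of the
group algebra $\bigoplus_{u\in M}K\cdot x^u$, with the action
$\sigma(x^u)=x^{\sigma u}$. An action of $\pi$ on an extension $F$ of
$K$ is \emph{linearizable} if $F$ is equivariantly $K$-isomorphic to
$K(U)$ for a representation $U$ of $\pi$. It is \emph{stably
linearizable} if it becomes linearizable after adjoining invariant
indeterminates. Our second main result is the following.

\begin{theorem}\label{tB}
Let $G$ be a finite group of exponent $e$, and let $H$ be an abelian
normal subgroup such that $\pi=G/H$ is cyclic of order $n$. Assume
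that $\zeta_e\in K$, and let $V$ be a faithful representation of $G$
over $K$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $\fa_d$ is principal for every $d\mid n$;
\item[(b)] the action of $\pi$ on $K(V)^H$ is linearizable;
\item[(c)] the action of $\pi$ on $K(V)^H$ is stably linearizable.
\end{enumerate}
They imply that $K(V)^G$ is rational over $K$.
\item These conditions hold whenever $G$ is nilpotent.
\item In all cases, $K(G)$ is rational over a subfield that is
$K$-isomorphic to $K(\mathfrak A)^\pi$, where
$\mathfrak A=\bigoplus_{d\mid n,\,d>1}\fa_d$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{tKang2}, since by \cite{MM} class number
one passes from $R_n$ to $R_d$ for $d\mid n$. If $H$ is cyclic of
order $h$ prime to $n$ and $\sigma$ acts on $\widehat H$ as
multiplication by $t$, then $\fa_d=(\omega_d-t,h)$, and we recover the
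criterion of Kang and Zhou \cite[Theorem 4.3]{KZ}.

The idea of the proof is to avoid generators and relations for $G$ and
to work with the lattice of $H$-invariant monomials, as in \cite{Ka2,
KZ}. For a $\pi$-lattice $M$ and $d\mid n$, let $M^{\ge d}$
(resp.\ $M^{>d}$) be the submodule annihilated by the product of the
$\Phi_c$ with $c\mid n$ and $c\ge d$ (resp.\ $c>d$). Then
\[
M_{(d)}=M^{\ge d}/M^{>d}
\]
is a torsion-free $R_d$-module, and these pieces determine the action
on $K(M)$.

\begin{lemma}\label{lkey}
For any field $K$ and any $\pi$-lattice $M$, there is a
$\pi$-equivariant $K$-isomorphism
$K(M)\simeq K\bigl(\bigoplus_{d\mid n}M_{(d)}\bigr)$.
\end{lemma}

Such a decomposition is due to Chistov \cite{Ch} for algebraic tori
with a cyclic splitting field, and he also showed that it detects their
stable rationality. The case of projective lattices goes back to Endo
and Miyata \cite{EM} and Lenstra \cite{Le}. We need it when $\pi$ acts
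trivially on the ground field, so we include a proof. For a $p$-group,
the pieces that arise differ from free modules only at the prime
$(1-\omega_d)$, which is principal whatever the class number is.

Our third result shows how far the hypothesis (ii) of Theorem \ref{tA}
can be relaxed.

\begin{theorem}\label{tC}
Assume that $\ch K\ne p$. Let $e\ge1$ and $m=[K(\zeta_{p^e}):K]$.
\begin{enumerate}
\item Suppose that $p\nmid m$. Let $G$ be a group of exponent dividing
$p^e$ having an abelian normal subgroup with cyclic quotient of order
$n$. If $m\le2$, or more generally if the primes of $R_{mn}$ above $p$
are principal, then $K(V)^G$ is rational over $K$ for every
representation $V$ of $G$ over $K$.
\item Suppose that $p\mid m$. Then there is a group $G$ of exponent
dividing $p^e$, with an abelian subgroup of index $p$, such that $K(G)$
is not stably rational over $K$.
\end{enumerate}
\end{theorem}

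Thus, when $\ch K\ne p$ and $[K(\zeta_p):K]\le2$, \emph{the field
$K(G)$ is rational for all abelian-by-cyclic groups of exponent
dividing $p^e$ if and only if $\zeta_{p^e}\in K(\zeta_p)$}. For $p=2$
and $p=3$ this covers every field of characteristic different from $p$.
Part (1) also gives the rationality of $\mathbb R(G)$ for all
abelian-by-cyclic $p$-groups with $p$ odd, and of $\mathbb Q(G)$ for
those of exponent $3$, $5$ or $7$. The groups in part (2) are modelled
on an example of Demarche \cite[\S6]{De}; see also \cite{LA}.

We have not been able to decide whether $K(G)$ is rational when some
$\fa_d$ is not principal, for instance when $G$ is the non-abelian
group $C_{47}\rtimes C_{23}$. Theorem \ref{tB} shows that no
linearization of the action of $G/H$ exists in that case, and it
reduces the question, for each $n$, to finitely many fields. Nor do we
know whether the condition on the primes of $R_{mn}$ in Theorem
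\ref{tC} is necessary.

Section \ref{s2} collects the results we quote, together with three
lemmas. Lemma \ref{lkey} is proved in Section \ref{s3}, Theorems
\ref{tA} and \ref{tB} in Section \ref{s4}, and Theorem \ref{tC} in
Section \ref{s5}.

\section{Preliminaries}
\label{s2}

Besides Hilbert's Theorem 90, we use four standard results. A
\emph{permutation lattice} is a lattice having a basis permuted by the
group.

\begin{theorem}\label{tnoname}
{\rm (\cite[Theorem 1]{HK})} Let a finite group $G$ act on a rational
function field $L(x_1,\dots,x_s)$. Suppose that $G$ preserves $L$, acts
faithfully on $L$, and transforms $x_1,\dots,x_s$ by affine
substitutions with coefficients in $L$. Then $L(x_1,\dots,x_s)^G$ is
rational over $L^G$.
\end{theorem}

\begin{theorem}\label{tonevar}
{\rm (\cite[Theorem 3.1]{AHK})} Let a finite group $G$ act on $L(x)$,
preserving $L$ and transforming $x$ by affine substitutions with
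coefficients in $L$. Then $L(x)^G$ is rational over $L^G$.
\end{theorem}

\begin{theorem}\label{ttori}
{\rm (\cite[Theorem 1.6]{EM}, \cite[Theorem 1.7]{Le})} Let a finite
group $\pi$ act faithfully on a field $L$, let $M$ be a $\pi$-lattice,
and let $\pi$ act on $L(M)$ through both $L$ and $M$. Then $L(M)^\pi$
is stably rational over $L^\pi$ if and only if there is an exact
sequence $0\to M\to Q_1\to Q_2\to0$ with $Q_1,Q_2$ permutation
lattices.
\end{theorem}

\begin{theorem}\label{tSteinitz}
{\rm (Steinitz; see \cite[\S4D]{CR})} Let $A\subset B$ be finitely
generated torsion-free $R_d$-modules of the same rank $s\ge1$, and let
$\fa$ be the order ideal of $B/A$. Then $A$ and $B$ are projective, and
$A\simeq B$ if $\fa$ is principal. If $B$ is free, then
$A\simeq\fa\oplus R_d^{s-1}$, and $A$ is stably free only if $\fa$ is
principal.
\end{theorem}

For $d\mid n$ put
\[
\Theta_d=\prod_{c\mid n,\ c<d}\Phi_c .
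\]

\begin{lemma}\label{lcomax}
If a maximal ideal of $\Z[T]$, of residue characteristic $\ell$,
contains $\Phi_c$ and $\Phi_d$, then $c/d\in\ell^{\Z}$. In particular,
$(\Phi_c,\Phi_d)=\Z[T]$ if neither of $c,d$ divides the other, and
$\Theta_d=g_d\Psi_d$ with $g_d\in\Z[T]$ invertible modulo $\Phi_d$.
\end{lemma}

\begin{proof}
The residue field is finite. A root of $\Phi_d$ in it has
multiplicative order equal to the prime-to-$\ell$ part of $d$, which
gives the first two assertions. The polynomial $g_d$ is a product of
factors $\Phi_c$ with $c<d$ and $c\nmid d$.
\end{proof}

The next change of variables is well known; compare
\cite[Lemma 2.4]{Mi1}.

\begin{lemma}\label{llin}
Let $x_{ij}$ $(1\le i\le r,\ j\in\Z/k_i)$ be indeterminates, where
$\ch K\nmid k_i$. Call $\{x_{ij}:j\in\Z/k_i\}$ the $i$-th row, and let
$P_0$ be the lattice of Laurent monomials of degree zero in each row.
Then $K(P_0)=K(U)$ for a $K$-subspace $U$ that is stable under every
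permutation of the variables taking rows to rows.
\end{lemma}

\begin{proof}
Let $U$ be spanned by the elements
$x_{ij}/(\sum_{l}x_{il})-1/k_i$. They lie in $K(P_0)$ and generate it,
and those in each row have sum zero. So $U$ is spanned by
$\sum_i(k_i-1)$ elements, and this number is the transcendence degree
of $K(P_0)$.
\end{proof}

The ideals \eqref{eideal} come from the following computation.

\begin{lemma}\label{lgraded}
Let $\pi$ be cyclic of order $n$, let $P$ be a permutation
$\pi$-lattice, and let $d\mid n$.
\begin{enumerate}
\item We have $P^{\ge d}=\Theta_dP$ and $P^{>d}=\Phi_d\Theta_dP$. The
$R_d$-module $P_{(d)}$ is free, and its rank is the number of orbits on
the basis whose length is divisible by $d$.
\item An exact sequence of $\pi$-modules $0\to M\to P\to N\to0$ gives
an exact sequence
\[
0\to M_{(d)}\to P_{(d)}\to\Psi_dN/(T^d-1)N\to0 .
\]
If $N$ is a permutation lattice, the last term is $R_d$-free.
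\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $P=\Z[T]/(T^k-1)$ with $k\mid n$. Write
$T^k-1=ab$, where $a$ is the product of the $\Phi_c$ with $c\mid k$ and
$c<d$. Then $P^{\ge d}=aP\simeq\Z[T]/(b)$. The quotient $\Theta_d/a$ is
a product of factors $\Phi_c$ with $c<d$ and $c\nmid k$, while $b$ is a
product of factors $\Phi_{c'}$ with $c'\ge d$ and $c'\mid k$. Neither
of two such numbers $c,c'$ divides the other. By Lemma \ref{lcomax},
$\Theta_d/a$ is invertible modulo $b$, so $\Theta_dP=aP$. The same
argument, with $c\le d$ in place of $c<d$, gives
$P^{>d}=\Phi_d\Theta_dP$. Hence $P_{(d)}\simeq R_d$ if $d\mid k$. If
$d\nmid k$, then $P^{\ge d}=P^{>d}$.

(2) We have $M^{\ge d}=M\cap P^{\ge d}$ and $M^{>d}=M\cap P^{>d}$. By
(1), the images of $P^{\ge d}$ and $P^{>d}$ in $N$ are $\Theta_dN$ and
$\Phi_d\Theta_dN$. So $M_{(d)}$ injects into $P_{(d)}$ with cokernel
$\Theta_dN/\Phi_d\Theta_dN$. If $N$ is a permutation lattice, this is
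the free module $N_{(d)}$. In general, put $N'=\Psi_dN$. Since $g_d$
and $\Phi_d$ generate the unit ideal, we have $g_dN'+\Phi_dN'=N'$ and
$g_dN'\cap\Phi_dN'=g_d\Phi_dN'$. Therefore
\[
\Theta_dN/\Phi_d\Theta_dN=g_dN'/g_d\Phi_dN'\simeq N'/\Phi_dN'
=\Psi_dN/(T^d-1)N. \qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lkey}}
\label{s3}

We use induction on the rank of $M$, the case $M=0$ being trivial. Let
$d$ be the largest order of an eigenvalue of $\sigma$ on
$M\otimes\mathbb C$. Then $M^{>d}=0$ and $A=M^{\ge d}=M_{(d)}$ is a
non-zero $R_d$-module. The quotient $B=M/A$ is a lattice. Put $E=K(A)$,
so that $\sigma$ has order exactly $d$ on $E$. We write the action of
$\Z[T]$ on $E^\times$ exponentially.

\emph{Step I.} We show that every $w\in E^\times$ with $w^{\Phi_d}=1$
has the form $v^{\Theta_d}$ with $v\in E^\times$.

By Lemma \ref{lcomax}, $g_d$ acts bijectively on the group of such
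$w$. So it is enough to write $w=v^{\Psi_d}$. Consider the ideal
\[
J=\{f\in\Z[T]:w^f\in(E^\times)^{\Psi_d}\}.
\]
It contains $\Phi_d$ and $\Psi_d$. Let $\ell$ be a prime dividing $d$.
As $\Phi_d$ divides $(T^d-1)/(T^{d/\ell}-1)$, the norm of $w$ with
respect to $\langle\sigma^{d/\ell}\rangle$ is $1$. By Hilbert's Theorem
90, $w=w_1^{T^{d/\ell}-1}$ for some $w_1\in E^\times$. Hence $J$ also
contains
\[
\Psi_d/(T^{d/\ell}-1)=\prod_{c\mid d,\ c<d,\ \ell\nmid d/c}\Phi_c .
\]
Suppose that $J$ lies in a maximal ideal $\mathfrak m$, and let $\ell$
be its residue characteristic. Since $\Phi_d,\Psi_d\in\mathfrak m$,
Lemma \ref{lcomax} shows that $\ell\mid d$. But then $\mathfrak m$
contains some $\Phi_c$ with $d/c>1$ prime to $\ell$, contrary to the
same lemma. Thus $1\in J$, as required.

\emph{Step II.} We extend the map $a\mapsto x^a$ on $A$ to a
$\pi$-homomorphism $\rho:M\to E^\times$.

Put $\Lambda=\Z[T]/(\Phi_d\Theta_d)$. The polynomial $\Phi_d\Theta_d$
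annihilates $M$. It also annihilates $E^\times$, being a multiple of
$T^d-1$. So both are $\Lambda$-modules. Let $\varepsilon:\Lambda\to\Z$
be the last coordinate with respect to the basis $1,T,T^2,\dots$. The
pairing $(f,g)\mapsto\varepsilon(fg)$ is perfect, so
$\Lambda\simeq\Hom_\Z(\Lambda,\Z)$ as $\Lambda$-modules. It follows
that the functors $\Hom_\Lambda(-,\Lambda)$ and $\Hom_\Z(-,\Z)$ are
isomorphic on $\Lambda$-modules. Since $B$ is $\Z$-free, every
$\Lambda$-homomorphism $A\to\Lambda$ therefore extends to $M$.

As $A$ is $R_d$-projective, there are $a_1,\dots,a_s\in A$ and
$\varphi_1,\dots,\varphi_s\in\Hom_{R_d}(A,R_d)$ such that
$a=\sum_i\varphi_i(a)a_i$ for all $a\in A$. Multiplication by
$\Theta_d$ is a well-defined map $R_d\to\Lambda$. Extend
$\Theta_d\varphi_i:A\to\Lambda$ to $\psi_i:M\to\Lambda$. By Step I,
choose $v_i\in E^\times$ with $v_i^{\Theta_d}=x^{a_i}$, and define
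\[
\rho(u)=\prod_iv_i^{\psi_i(u)}\qquad(u\in M).
\]
This is a $\pi$-homomorphism, and
$\rho(a)=\prod_i(x^{a_i})^{\varphi_i(a)}=x^a$ for $a\in A$.

\emph{Step III.} The map $u\mapsto x^u/\rho(u)$ is a
$\pi$-homomorphism $M\to K(M)^\times$ that is trivial on $A$, so it
factors through $B$. The images of a basis of $B$ generate $K(M)$ over
$E$. Their number is the transcendence degree of $K(M)$ over $E$, so
they are algebraically independent. This gives an equivariant
isomorphism $K(M)\simeq K(A\oplus B)$.

Finally, $B_{(c)}\simeq M_{(c)}$ for $c\ne d$, and $B_{(d)}=0$. Since
$K(A\oplus B)$ is the field of fractions of $K(A)\otimes_KK(B)$, the
induction hypothesis for $B$ completes the proof. \qed

\section{Proofs of Theorems \ref{tA} and \ref{tB}}
\label{s4}

We begin with Theorem \ref{tB}. Fix $\alpha\in G$ mapping to the
generator $\sigma$ of $\pi$. Since $\zeta_e\in K$, we may identify
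$\widehat H$ with $\Hom(H,K^\times)$, where
$(\sigma\chi)(h)=\chi(\alpha^{-1}h\alpha)$.

\emph{Step 1.} We find a basis $x_{ij}$
$(1\le i\le r,\ j\in\Z/k_i)$ of $V$, consisting of eigenvectors of $H$,
such that
\begin{equation}\label{ebasis}
\alpha\ :\ x_{ij}\mapsto\lambda_ix_{i,j+1},\qquad
\lambda_i\in K^\times,\quad k_i\mid n.
\end{equation}
Faithfulness is not needed in this step.

Decompose $V$ into eigenspaces $V_\chi$ for $H$. Then
$\alpha V_\chi=V_{\sigma\chi}$. Choose one $\chi$ in each $\pi$-orbit,
and let $k$ be the length of its orbit. If $\nu$ is the order of
$\alpha$, then $k\mid n\mid\nu\mid e$. Hence $V_\chi$ has a basis of
eigenvectors of $\alpha^k$. Each eigenvalue is a $(\nu/k)$-th root of
unity, so it equals $\lambda^k$ for some $\nu$-th root of unity
$\lambda\in K$. To a basis vector $x$ with $\alpha^kx=\lambda^kx$ we
attach the row $\lambda^{-j}\alpha^jx$ $(j\in\Z/k)$. These rows
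together form the required basis.

\emph{Step 2.} We describe the action of $\pi$ on $K(V)^H$.

Let $P$ be the lattice of exponents of the Laurent monomials $x^u$ in
the $x_{ij}$. It is a permutation $\pi$-lattice, $\sigma$ shifting the
index $j$. Let $\deg_i u$ be the degree of $x^u$ in the $i$-th row.
Then
\[
\alpha(x^u)=\lambda(u)x^{\sigma u},\qquad
\lambda(u)=\prod_i\lambda_i^{\deg_iu}.
\]
The group $H$ acts on $x^u$ through a character, and this defines a
$\pi$-homomorphism $P\to\widehat H$. It is surjective because $H$ acts
faithfully. Let $M$ be its kernel. Then $K(V)^H$ is generated by the
$x^u$ with $u\in M$. By Lemma \ref{lgraded}, $P_{(d)}$ is free, and
\begin{equation}\label{eorder}
P_{(d)}/M_{(d)}\ \text{ has order ideal }\fa_d .
\end{equation}

Put
\[
P_0=P^{>1}=\{u\in P:\deg_iu=0\text{ for all }i\},\qquad
M_0=M^{>1}=M\cap P_0 .
\]
As $\lambda$ is trivial on $P_0$, the monomials with exponents in $M_0$
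generate the field $K(M_0)$ with its usual action. We have
$(M_0)_{(d)}=M_{(d)}$ and $(P_0)_{(d)}=P_{(d)}$ for $d>1$, while
$(M_0)_{(1)}=(P_0)_{(1)}=0$.

The quotient $M/M_0$ is free of rank $r$, and $\pi$ acts trivially on
it. Lift a basis to $u_1,\dots,u_r\in M$. Then
$K(V)^H=K(M_0)(x^{u_1},\dots,x^{u_r})$, and
\[
\sigma(x^{u_i})=\lambda(u_i)w_ix^{u_i},\qquad
w_i=x^{(\sigma-1)u_i}\in K(M_0).
\]
Let $k$ be the order of $\sigma$ on $M_0$. Since $M\otimes\mathbb Q$ is
the direct sum of $M_0\otimes\mathbb Q$ and a trivial module,
$\sigma^k$ acts trivially on $M$. So the norm of $w_i$ to $K(M_0)^\pi$
is $x^{(\sigma^k-1)u_i}=1$. Write $w_i=b_i/\sigma(b_i)$ with
$b_i\in K(M_0)^\times$, and put $z_i=b_ix^{u_i}$. We obtain
\begin{equation}\label{enormal}
K(V)^H=K(M_0)(z_1,\dots,z_r),\qquad
\sigma\ :\ z_i\mapsto\lambda(u_i)z_i ,
\end{equation}
with $z_1,\dots,z_r$ algebraically independent over $K(M_0)$.

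\emph{Step 3.} Assume (a). By \eqref{eorder} and Theorem
\ref{tSteinitz}, $(M_0)_{(d)}\simeq(P_0)_{(d)}$ for all $d\mid n$.
Applying Lemma \ref{lkey} to $M_0$ and to $P_0$, we get an equivariant
isomorphism $K(M_0)\simeq K(P_0)$. The action on $K(P_0)$ is
linearizable by Lemma \ref{llin}, so (b) follows from \eqref{enormal}.
Clearly (b) implies (c). By Theorem \ref{tFischer}, (b) also implies
that $K(V)^G=(K(V)^H)^\pi$ is rational over $K$.

\emph{Step 4.} Assume (c), say $K(V)^H(t_1,\dots,t_s)\simeq K(U)$. Let
$L=K(\Z[\pi])$, on which $\pi$ acts faithfully. Tensoring with $L$ over
$K$ and taking fields of fractions, we get an equivariant
$L$-isomorphism
\[
L(M_0)(z_1,\dots,z_r,t_1,\dots,t_s)\simeq L(U).
\]
By Theorem \ref{tnoname}, the fixed field of the left side is rational
over $L(M_0)^\pi$, and that of the right side is rational over $L^\pi$.
So Theorem \ref{ttori} gives an exact sequence
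$0\to M_0\to Q_1\to Q_2\to0$ with $Q_1,Q_2$ permutation lattices. By
Lemma \ref{lgraded}, $(M_0)_{(d)}$ is the kernel of a surjection of
free $R_d$-modules, hence stably free. For $d>1$, it follows from
\eqref{eorder} and Theorem \ref{tSteinitz} that $\fa_d$ is principal.
(If $P_{(d)}=0$, then $\fa_d=R_d$.) The ideal $\fa_1\subset\Z$ is
always principal. This proves part (1).

\emph{Step 5.} Suppose that $G$ is nilpotent. Then $\sigma-1$ acts
nilpotently on $H$, hence on $\widehat H$. So every prime dividing
$\fa_d$ contains $1-\omega_d$. For $d>1$, this element is a unit unless
$d$ is a prime power, in which case it generates a prime ideal. Thus
$\fa_d$ is a power of $(1-\omega_d)$ for $d>1$, and part (2) follows.

\emph{Step 6.} For part (3), let $V$ be the regular representation. We
may assume that $n>1$. For $\chi\in\widehat H$ put
$x_\chi=\sum_{h\in H}\chi(h)^{-1}x(h)$. The vectors $\alpha^jx_\chi$
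$(\chi\in\widehat H,\ 0\le j<n)$ are eigenvectors of $H$ and form a
basis of $V$, and $\alpha^nx_\chi=\chi(\alpha^n)x_\chi$. Rescaling as
in Step 1, we obtain a basis \eqref{ebasis} with $r=|H|$ and all
$k_i=n$. Step 2 applies to this basis, and $P_{(d)}\simeq R_d^r$. Hence
$M_{(d)}\simeq\fa_d\oplus R_d^{r-1}$.

Let $P_0'\subset P_0$ be the lattice formed with the first $r-1$ rows.
Then $(M_0)_{(d)}\simeq(\mathfrak A\oplus P_0')_{(d)}$ for all $d$, so
$K(M_0)\simeq K(\mathfrak A\oplus P_0')$ by Lemma \ref{lkey}. By Lemma
\ref{llin} and \eqref{enormal}, $K(V)^H$ is obtained from
$K(\mathfrak A)$ by adjoining variables on which $\pi$ acts linearly.
Since $\pi$ acts faithfully on $\fa_n$, Theorem \ref{tnoname} gives
part (3). This completes the proof of Theorem \ref{tB}. \qed

\begin{proof}[Proof of Theorem \ref{tA}]
In case (i), $G$ acts by unipotent triangular matrices in a suitable
basis of $V$, and we apply Theorem \ref{tonevar} one variable at a
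time. In case (ii), the image of $G$ in ${\rm GL}(V)$ is again an
abelian-by-cyclic $p$-group, of exponent dividing $p^e$. Parts (1) and
(2) of Theorem \ref{tB} apply to it.
\end{proof}

\begin{remark}
Every family of ideal classes occurs in Theorem \ref{tB}. For each
$d\mid n$ with $d>1$, choose a prime $\mathfrak q_d\nmid n$ of $R_d$ in
a prescribed class. Take $G=H\rtimes\pi$ with
$\widehat H=\bigoplus_dR_d/\mathfrak q_d$. Then $\fa_d=\mathfrak q_d$
by Lemma \ref{lcomax}. For the non-abelian group
$C_{47}\rtimes C_{23}$, the ideal $\fa_{23}$ has norm $47$. It is not
principal, because $47$ is not the norm of an integer of
$\mathbb Q(\sqrt{-23})$.
\end{remark}

\section{Proof of Theorem \ref{tC}}
\label{s5}

\emph{Case I.} Assume that $p\nmid m$. Put $L=K(\zeta_{p^e})$ and
$\Gamma=\Gal(L/K)$. Then $\Gamma$ acts faithfully on the $p$-th roots
of unity, so it is cyclic and $m\mid p-1$. If $m\le2$, then
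$R_{mn}\simeq R_n$, and the unique prime of this ring above $p$ is
principal. So in all cases we may assume that the primes of $R_{mn}$
above $p$ are principal.

\emph{Step 1.} These primes have residue field $\mathbb F_p$, since
$m\mid p-1$ and $n$ is a power of $p$. Taking norms, we see that the
primes of $R_d$ above $p$ are principal for every $d\mid mn$. In
particular, we are free to replace $n$ by a divisor.

Let $A\subset B$ be lattices for a cyclic group of order dividing $mn$,
with $[B:A]$ a power of $p$. Then $A_{(d)}\subset B_{(d)}$ has
$p$-power index, so $A_{(d)}\simeq B_{(d)}$ by Theorem
\ref{tSteinitz}. Lemma \ref{lkey} gives
\begin{equation}\label{eisog}
K(A)\simeq K(B)\quad\text{equivariantly.}
\end{equation}

\emph{Step 2.} We may assume that $V$ is faithful. Trivial summands
only contribute invariant variables, so we may also assume that
$V^G=0$. Let $V'$ be an irreducible summand of $V$. The image of $G$ in
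${\rm GL}(V')$ has a central element of order $p$, and this element
fixes no non-zero vector of $V'$. Its eigenspaces in $L\otimes_KV'$ are
$G$-stable and are permuted freely by $\Gamma$. Hence
\[
L\otimes_KV=\bigoplus_{\gamma\in\Gamma}\gamma W
\]
for some $G$-stable $L$-subspace $W$.

Let $H$ be the given abelian normal subgroup, and let $\alpha$ generate
$G$ modulo $H$. Choose a basis of $W$ as in \eqref{ebasis}, with $r$
rows, and take its translates by $\Gamma$. This gives a basis of
$L\otimes_KV$ of the form \eqref{ebasis} whose rows are permuted freely
by $\Gamma$. Let $k$ be the least common multiple of the lengths of the
rows. Then $\alpha^k$ acts diagonally, so $H\langle\alpha^k\rangle$ is
abelian. Replacing $H$ by this group, we may assume that $n=k$.

Define $P,M,P_0,M_0$ as in Section \ref{s4}. They are lattices for the
cyclic group $\Pi=\pi\times\Gamma$ of order $mn$, where $\pi=G/H$. The
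index $[P:M]$ is a power of $p$. The group $\Pi$ acts on $E=L(M_0)$
through $L$ and $M_0$, and it acts faithfully because $n=k$. We have
$K(V)^G=(L(V)^H)^\Pi$.

\emph{Step 3.} We show that $K(V)^G$ is rational over $E^\Pi$.

The lattice $N=M/M_0$ has trivial $\pi$-action and has $p$-power index
in $P/P_0\simeq\Z[\Gamma]^r$. It is $\Z[\Gamma]$-projective: its
localization at a prime $\ell\ne p$ is free, and its localization at
$p$ is projective because $p\nmid m$.

Let $\widetilde N$ be the multiplicative group generated by $E^\times$
and the $x^u$ with $u\in M$. There is an exact sequence of
$\Pi$-modules
\[
1\to E^\times\to\widetilde N\to N\to0 .
\]
Since $H^1(\pi,E^\times)=0$, the map $\widetilde N^\pi\to N$ is
surjective, and it has a $\Gamma$-equivariant section by projectivity.
Therefore $L(V)^H$ is equivariantly $E$-isomorphic to $E(N)$. By
\eqref{eisog}, $E(N)\simeq E(\Z[\Gamma]^r)$, and Theorem
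\ref{tnoname} gives the claim.

\emph{Step 4.} If $G$ is abelian, we can take $H=G$. Then $M_0=0$ and
$E^\Pi=K$, so part (1) holds for abelian groups.

In general, \eqref{eisog} and Lemma \ref{llin} give
$E\simeq L(P_0)=L(U)$, where $U$ is a representation of $\Pi$ over $K$.
Put $U'=(L\otimes_KU)^\Gamma$. By Galois descent
$L\otimes_KU'=L\otimes_KU$, so $L(U)^\Gamma=K(U')$, and $\pi$ acts
linearly on $U'$. Thus $E^\Pi\simeq K(U')^\pi$, which is rational over
$K$ by the abelian case. This proves part (1).

\medskip

\emph{Case II.} Assume that $p\mid m$, that is,
$\zeta_{p^e}\notin K(\zeta_p)$. Stable rationality is preserved by
finite extension of the ground field, so we may assume that
$\zeta_p\in K$. Let $q$ be the least power of $p$ with
$\zeta_q\notin K$. Then $p^2\le q\le p^e$ and $\zeta_{q/p}\in K$. The
extension $L=K(\zeta_q)$ of $K$ is cyclic of degree $p$, with Galois
group $\langle\gamma\rangle$, say. Consider the group of order $q^3$
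\[
G=\langle\alpha_1,\alpha_2,\beta:\
\alpha_1^q=\alpha_2^q=\beta^q=1,\ \beta\text{ central},\
[\alpha_1,\alpha_2]=\beta^{q/p}\rangle .
\]
For $q=p^2$ this is Demarche's group, and the argument below is an
elementary form of the unramified Brauer group obstruction used in
\cite{De}.

\emph{Step 1.} The commutator subgroup of $G$ is central of order $p$,
and $p\mid\binom q2$. So $G$ has exponent $q$, the elements
$\alpha_1^p,\alpha_2^p$ are central, and
$\langle\alpha_1,\alpha_2^p,\beta\rangle$ is abelian of index $p$.
Define $\chi:G\to K^\times$ by $\chi(\alpha_1)=\chi(\alpha_2)=1$ and
$\chi(\beta)=\zeta_p$. We claim that
\begin{equation}\label{egroup}
\chi(g)\ne1\ \Longrightarrow\
g\text{ has order }q\text{ and }N_G(\langle g\rangle)=C_G(g).
\end{equation}
Write $g=\alpha_1^i\alpha_2^j\beta^l$ with $p\nmid l$. If $p$ divides
both $i$ and $j$, then $g$ is central and
$g^{q/p}=\beta^{lq/p}\ne1$. Otherwise $g$ has order $q$ in the abelian
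group $G/\langle\beta\rangle$, so distinct powers of $g$ are not
conjugate. This proves \eqref{egroup}.

\emph{Step 2.} Suppose that $K(G)$ is stably rational, say
\[
F=K(G)(t_1,\dots,t_s)=K(y_1,\dots,y_\nu)
\]
with the $y_i$ algebraically independent. The field
$\Omega=K(x(g):g\in G)(t_1,\dots,t_s)$ is Galois over $F$ with group
$G$. Put $w=\sum_g\chi(g)^{-1}x(g)$. Then $g(w)=\chi(g)w$ and
$w^p\in F$.

Let $f\in K[y_1,\dots,y_\nu]$ be an irreducible polynomial whose
exponent in $w^p$ is prime to $p$, and let $\kappa$ be the residue
field of the $f$-adic valuation of $F$. We show that
$\zeta_q\in\kappa$. Extend the valuation to $\Omega$. Let $D$ and $I$
be the decomposition and inertia groups, $\kappa'$ the residue field,
and $\varpi$ a uniformizer. Since $\ch K\ne p$, the ramification is
tame. Thus $\kappa'/\kappa$ is Galois with group $D/I$, and
$\theta(g)=g(\varpi)/\varpi$ defines an injective homomorphism
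$\theta:I\to\kappa'^\times$ with $\theta(hgh^{-1})=h(\theta(g))$ for
$h\in D$; see \cite[Chapters I and IV]{Se}.

The extension $F(w)/F$ is ramified at $f$. Hence $I=\langle g\rangle$
with $\chi(g)\ne1$. By \eqref{egroup}, $g$ has order $q$ and $D$
centralizes $g$. So $\theta(g)$ is a primitive $q$-th root of unity
fixed by $D$, and it lies in $\kappa$.

It follows that $L\otimes_K\kappa$ is a product of $p$ fields. Hence
$f$ splits over $L$ into $p$ conjugate factors, and $f$ is a constant
times a norm from $LF$. The other irreducible factors of $w^p$ have
exponents divisible by $p$, and $p$-th powers are norms. We conclude
that
\begin{equation}\label{enorm}
w^p=c\prod_{i=0}^{p-1}\gamma^i(b)\qquad
\text{for some }c\in K^\times,\ b\in(LF)^\times .
\end{equation}

\emph{Step 3.} Let $\Delta$ be the group of $G$-invariant divisors on
the affine space over $L$ with coordinates $x(g),t_j$. The sums over
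the $G$-orbits of prime divisors form a basis of $\Delta$, and $\gamma$
permutes this basis.

Each $\delta\in\Delta$ is the divisor of a rational function, unique up
to a scalar, on which $G$ acts through a character
$\psi_\delta:G\to L^\times$. Define a homomorphism
$\eta:\Delta\to L^\times$ by $\eta(\delta)=\psi_\delta(\beta)$. Since
$\beta^{q/p}$ is a commutator, $\eta(\delta)$ is a $(q/p)$-th root of
unity, so it lies in $K$. Therefore
$\eta(\gamma\delta)=\gamma(\eta(\delta))=\eta(\delta)$.

Now let $\delta$ be the divisor of $w/b$. As $b$ is $G$-invariant, we
have $\delta\in\Delta$ and $\eta(\delta)=\chi(\beta)\ne1$. On the other
hand, \eqref{enorm} gives $\sum_i\gamma^i\delta=0$. Since $\Delta$ is a
permutation module, $\delta=\gamma\delta'-\delta'$ for some
$\delta'\in\Delta$, and so $\eta(\delta)=1$. This contradiction proves
part (2). \qed

\begin{thebibliography}{AAAA}

\bibitem[AHK]{AHK}
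H. Ahmad, M. Hajja and M. Kang, Rationality of some projective linear
actions, {\it J. Algebra} {\bf 228} (2000), 643--658.

\bibitem[Bo]{Bo}
F. A. Bogomolov, The Brauer group of quotient spaces by linear group
actions, {\it Math. USSR-Izv.} {\bf 30} (1988), 455--485.

\bibitem[Ch]{Ch}
A. L. Chistov, Birational equivalence of tori with a cyclic splitting
field, {\it Zap. Nauchn. Sem. LOMI} {\bf 64} (1976), 153--158; English
translation, {\it J. Soviet Math.} {\bf 17} (1981), 1819--1823.

\bibitem[CR]{CR}
C. W. Curtis and I. Reiner, ``Methods of representation theory'',
vol.~I, Wiley, New York, 1981.

\bibitem[De]{De}
C. Demarche, Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a
stabilisateurs finis, {\it Math. Ann.} {\bf 346} (2010), 949--968.

\bibitem[EM]{EM}
S. Endo and T. Miyata, Invariants of finite abelian groups, {\it J.
Math. Soc. Japan} {\bf 25} (1973), 7--26.

\bibitem[GLX]{GLX}
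T. Gong, J. Liang and S. Xu, Retract rational complex varieties that
are not stably rational, arXiv:2612.20331.

\bibitem[Ha]{Ha}
G. K. Haeuslein, On the invariants of finite groups having an abelian
normal subgroup of prime index, {\it J. London Math. Soc.} {\bf 3}
(1971), 355--360.

\bibitem[Haj]{Haj}
M. Hajja, Rational invariants of meta-abelian groups of linear
automorphisms, {\it J. Algebra} {\bf 80} (1983), 295--305.

\bibitem[HK]{HK}
M. Hajja and M. Kang, Some actions of symmetric groups, {\it J.
Algebra} {\bf 177} (1995), 511--535.

\bibitem[HKK]{HKK}
A. Hoshi, M. Kang and B. E. Kunyavskii, Noether's problem and
unramified Brauer groups, {\it Asian J. Math.} {\bf 17} (2013),
689--714.

\bibitem[Ka1]{Ka1}
M. Kang, Noether's problem for metacyclic $p$-groups, {\it Adv. Math.}
{\bf 203} (2006), 554--567.

\bibitem[Ka2]{Ka2}
M. Kang, Rationality problem for some meta-abelian groups, {\it J.
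Algebra} {\bf 322} (2009), 1214--1219.

\bibitem[Ka3]{Ka3}
M. Kang, Retract rational fields, {\it J. Algebra} {\bf 349} (2012),
22--37.

\bibitem[KZ]{KZ}
M. Kang and J. Zhou, Noether's problem for some semidirect products,
arXiv:1703.01010.

\bibitem[Le]{Le}
H. W. Lenstra, Jr., Rational functions invariant under a finite abelian
group, {\it Invent. Math.} {\bf 25} (1974), 299--325.

\bibitem[LA]{LA}
G. Lucchini Arteche, Groupe de Brauer non ramifi\'e des espaces
homog\`enes \`a stabilisateur fini, arXiv:1310.3663.

\bibitem[MM]{MM}
J. M. Masley and H. L. Montgomery, Cyclotomic fields with unique
factorization, {\it J. Reine Angew. Math.} {\bf 286/287} (1976),
248--256.

\bibitem[Mi1]{Mi1}
I. M. Michailov, Noether's problem for abelian extensions of cyclic
$p$-groups, arXiv:1301.7284.

\bibitem[Mi2]{Mi2}
I. M. Michailov, Noether's problem for abelian extensions of cyclic
$p$-groups II, arXiv:1304.1890.

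\bibitem[Sa]{Sa}
D. J. Saltman, Noether's problem over an algebraically closed field,
{\it Invent. Math.} {\bf 77} (1984), 71--84.

\bibitem[Se]{Se}
J.-P. Serre, ``Local fields'', Graduate Texts in Math. vol.~67,
Springer-Verlag, New York, 1979.

\bibitem[Sw]{Sw}
R. G. Swan, Noether's problem in Galois theory, in ``Emmy Noether in
Bryn Mawr'', edited by B. Srinivasan and J. Sally, Springer-Verlag,
Berlin, 1983.

\end{thebibliography}
\end{document}
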